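\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bb}{{\bar b}}
\begin{document}

\title[Sharp unconditional well-posedness for MKG]{\bf Sharp unconditional local well-posedness for the Maxwell-Klein-Gordon system in temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three space dimensions the Maxwell-Klein-Gordon system in temporal gauge is unconditionally locally well-posed for large data in $H^s\times H^{s-1}$ if $s\ge\frac23$. This exponent is optimal, because norm inflation occurs for $\frac12<s<\frac23$. Uniqueness in the natural solution space holds for $s>\frac{13}{20}$, in Coulomb gauge as well. The solutions are global for $s>\frac{\sqrt3}{2}$.
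\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction and main results}
\noindent We study the Maxwell-Klein-Gordon system
$$\partial^{\alpha}F_{\alpha\beta}=\im(\phi\overline{D_\beta\phi})\,,\qquad D^\alpha D_\alpha\phi=0$$
on $\R^{1+3}$ with metric $\mathrm{diag}(-1,1,1,1)$. The field $\phi$ is complex, the potentials $A_\alpha$ are real, $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$ and $D_\alpha=\partial_\alpha-iA_\alpha$. Solutions are mapped to solutions by the gauge transformations $(A_\alpha,\phi)\to(A_\alpha+\partial_\alpha\chi,e^{i\chi}\phi)$. In the temporal gauge $A_0=0$, with $A=(A_1,A_2,A_3)$ and $\Box=\partial_t^2-\Delta$, the equations become
\begin{equation}\label{T}
\begin{split}
\partial_t\dv A&=-\im(\phi\overline{\partial_t\phi})\,,\\
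\Box A+\nabla\dv A&=-\im(\phi\overline{\nabla\phi})-A|\phi|^2\,,\\
\partial_t^2\phi&=(\nabla-iA)^2\phi\,.
\end{split}
\end{equation}
We prescribe $(A,\partial_tA,\phi,\partial_t\phi)(0)=(a,a',\phi_0,\phi_1)$, where
\begin{equation}\label{data}
a,\phi_0\in H^s(\R^3)\,,\quad a',\phi_1\in H^{s-1}(\R^3)\,,\quad \dv a'=-\im(\phi_0\overline{\phi_1})\,,
\end{equation}
and look for solutions in the natural space
\begin{equation}\label{nat}
A,\phi\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})\,.
\end{equation}
The equations make sense there for all $s$ above the scaling exponent $\frac12$. Uniqueness in the whole space (\ref{nat}) is called unconditional.

In the Coulomb gauge $\dv A=0$, Klainerman and Machedon \cite{KM} solved the system globally for $s\ge1$. Local well-posedness was extended to $s>\frac34$ by Cuccagna \cite{C} and to $s>\frac12$ by Machedon and Sterbenz \cite{MS}, in both cases for small data. Keel, Roy and Tao \cite{KRT} obtained global solutions for $s>\frac{\sqrt3}2$, and Gavrus \cite{G} sketched an extension to $s>\frac56$. These results give uniqueness in auxiliary spaces. Unconditional uniqueness for $s=1$ is due to Masmoudi and Nakanishi \cite{MN} in Coulomb gauge and to Selberg and Tesfahun \cite{ST} in Lorenz gauge. The best results known to us are those of Pecher \cite{P3}, who reached $s>\frac{25-\sqrt{313}}8\approx0.914$ in Coulomb gauge and $s>0.907$ in Lorenz gauge.

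In temporal gauge the low regularity theory starts from Tao's work \cite{T1} on the Yang-Mills equations. Yuan \cite{Y} and Pecher \cite{P1},\cite{P2} obtained local well-posedness in $X^{s,b}$-spaces for $\phi_0\in H^s$, $s>\frac34$. Pecher \cite{P1} proved unconditional global well-posedness for $s\ge1$, and expected the local statement to persist slightly below $s=1$.

We determine the exact range of unconditional local well-posedness in temporal gauge. It ends at $s=\frac23$.

\begin{theorem}\label{Thm1}
1. If $s>\frac{13}{20}$, the problem (\ref{T}),(\ref{data}) has at most one solution in the class (\ref{nat}), for any $T>0$.\\
2. If $\frac23\le s<1$, such a solution exists for some $T>0$ depending only on $s$ and the norm of the data. The map from the data to the solution in (\ref{nat}) is Lipschitz on bounded sets.\\
3. If $\frac{\sqrt3}2<s<1$, the solution is global.
\end{theorem}

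\begin{theorem}\label{Thm2}
Let $\frac12<s<\frac23$. There are smooth solutions $(A_n,\phi_n)$ of (\ref{T}) and times $t_n\to0$ such that the data tend to zero in the norm of (\ref{data}), whereas $\|A_n(t_n)\|_{H^s}\to\infty$.
\end{theorem}

\noindent{\bf Remark:} Existence for $s\ge1$ is contained in \cite{P1}. We also prove unconditional local well-posedness in Coulomb gauge for $\frac{13}{20}<s<1$ (Prop.~\ref{PropC}). Part 3 of Theorem \ref{Thm1} uses the a priori bound of \cite{KRT}, and any extension of that bound, such as the one sketched in \cite{G}, carries over. We do not prove global existence for $\frac23\le s\le\frac{\sqrt3}2$, nor uniqueness for $\frac12<s\le\frac{13}{20}$.

\smallskip
The exponent $\frac23$ comes from the Gauss law. A wave packet of frequency $\mu$ and unit $H^s$-norm has charge $\mu^{1-2s}$ and stays for unit time in a tube of width $\mu^{-1/2}$. The first equation in (\ref{T}) integrates its charge density in time. This leaves behind a curl-free potential of size $\mu^{1-3s/2}$ in $H^s$.

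As in \cite{KM}, we reach the temporal gauge through the Coulomb gauge. Below $s=\frac34$ one needs the cancellation between $A_0$ and $A$ discovered in \cite{MS}; see also \cite{KST}, and \cite{AFS} for quadrilinear estimates in the Maxwell-Dirac case. We give a short proof of a suitable estimate (Claim 4). For uniqueness we follow the plan of \cite{P1},\cite{P3} and show that every solution lies in a space where the contraction argument works. We do this by lengthening, step by step, the time intervals on which each frequency behaves like a free wave. Frequency dependent time intervals are familiar from \cite{KTz}, and were used for unconditional uniqueness in \cite{MT}, among others.

The Fourier transform in space is $\F$. The one in space and time is $\widehat u(\zeta)$, $\zeta=(\tau,\xi)$, and factors $2\pi$ are omitted. The numbers $N,\lambda,\mu,\nu\ge1$ are dyadic. $S_N$ is the Fourier restriction to $N\le|\xi|<2N$ (to $|\xi|<2$ if $N=1$), and $u$ has frequency $N$ if $S_Nu=u$. $P$ is the projection onto divergence-free fields and $\Lambda=\max(1,|\nabla|)$. We write $L^pL^q$ for $L^p_tL^q_x$. We fix a small absolute constant $\epsilon>0$ and put
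$$b=\tfrac12-\epsilon\,,\qquad \bb=\tfrac12+\tfrac\epsilon2\,,\qquad r=0.56\,,\qquad c=0.001\,.$$
An exponent $a+$ means $a+C\epsilon$ with an absolute constant $C$.

The spaces $X^{l,\beta}_\pm$ and $H^{l,\beta}$ have the norms $\|\langle\xi\rangle^l\langle\tau\mp|\xi|\rangle^\beta\widehat u\|_{L^2}$ and $\|\langle\xi\rangle^l\langle|\tau|-|\xi|\rangle^\beta\widehat u\|_{L^2}$. Their restrictions to an interval $I$ are $X^{l,\beta}_\pm(I)$ and $H^{l,\beta}(I)$. If $u$ carries a sign, $\|u\|_\beta$ is its $X_\pm^{0,\beta}$-norm, and otherwise its $H^{0,\beta}$-norm. For $\beta\ge0$ the former dominates the latter. Both depend only on $|\widehat u|$.

\section{Preparations and reformulation of the problem}
For $s>\frac12$ the Sobolev multiplication law gives
\begin{equation}\label{prod}
H^s\cdot H^s\subset H^{s-1},\quad H^s\cdot H^{s-1}\subset H^{s-2},\quad H^{s+1}\cdot H^l\subset H^l\ \ (|l|\le s+1)\,.
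\end{equation}
Let $\mathcal G^l$ be the space of functions $\chi=\Delta^{-1}\dv B$, $B\in H^l$, with norm $\|\nabla\chi\|_{H^l}$. For these $\F S_1\chi\in L^1$. So any $\chi\in\mathcal G^s$ is a multiplier on $H^l$ for $|l|\le s+1$. By the exponential series the same holds for $e^{i\chi}$, with Lipschitz dependence on bounded sets.

In Coulomb gauge we use $\psi=D_0\phi$ as an unknown and put
$$\rho=\im(\phi\overline\psi)\,,\quad J=\im(\phi\overline{\nabla\phi})\,,\quad A_0=\Delta^{-1}\rho\,,\quad G=-P(J+A|\phi|^2)\,.$$
We consider the system
\begin{equation}\label{C}
\Box A=G\,,\quad \dv A=0\,,\quad \partial_t\phi=\psi+iA_0\phi\,,\quad \partial_t\psi=(\nabla-iA)^2\phi+iA_0\psi
\end{equation}
in the class
\begin{equation}\label{natC}
A,\phi\in C^0([0,T],H^s)\,,\qquad \partial_tA,\psi\in C^0([0,T],H^{s-1})\,.
\end{equation}
Here $\rho\in H^{s-2}$ and $\F S_1\rho$ is bounded, so that $A_0\in C^0([0,T],\mathcal G^{s-1})$.

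\begin{lemma}\label{Gauge}
Let $s>\frac12$, let $(A',\phi')$ solve (\ref{T}) in the class (\ref{nat}), and put $\chi=-\Delta^{-1}\dv A'$. Then $A=A'+\nabla\chi$, $\phi=e^{i\chi}\phi'$, $\psi=e^{i\chi}\partial_t\phi'$ solve (\ref{C}) in the class (\ref{natC}), and $\chi(t)=\chi(0)+\int_0^tA_0\,dt'$.
\end{lemma}
\begin{proof}
We have $\chi\in C^0\mathcal G^s\cap C^1\mathcal G^{s-1}$, and $\partial_t^2\phi'\in C^0H^{s-2}$ by the equation. For smooth functions, $\rho$ and $J+A|\phi|^2$ are gauge invariant, $(\nabla-iA)^2\phi$ is covariant, and the product rule holds for $\partial_t(e^{i\chi}\phi')$ and $\partial_t(e^{i\chi}\partial_t\phi')$. By (\ref{prod}) and density these identities remain true in $H^{s-2}$. The first equation in (\ref{T}) now reads $\partial_t\chi=A_0$. The other two give (\ref{C}), after applying $P$ to the second one.
\end{proof}

Define $\phi_\pm=\frac12(\phi\mp i\Lambda^{-1}\psi)$, so that $\phi=\phi_++\phi_-$ and $\psi=i\Lambda(\phi_+-\phi_-)$. The last two equations in (\ref{C}) are equivalent to $(\partial_t\mp i\Lambda)\phi_\pm=\cN_\pm$ with $A^*=A$, where
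\begin{align*}
\cN_\pm&=Q_\pm(A_0,A^*;\phi)\pm\tfrac i2\Lambda^{-1}(|A|^2\phi)\mp\tfrac i2\Lambda^{-1}(\Delta+\Lambda^2)\phi\,,\\
Q_\pm(A_0,A^*;\phi)&=\tfrac i2A_0\phi\pm\tfrac12\Lambda^{-1}(A_0\psi)\mp\Lambda^{-1}(A^*\cdot\nabla\phi)\,.
\end{align*}
In the iteration $A^*$ will be a solution of $\Box A^*=G$.

We recall some standard facts (cf.\ \cite{T2}, Section 2.6). Let $I=[t_0,t_1]$, $|I|\le1$. Multiplication by $1_Ie^{k(t-t_0)}$, $|k|\le1$, is uniformly bounded in $\|\cdot\|_{b}$ and $\|\cdot\|_{-b}$. Moreover
\begin{equation}\label{L1}
\|u\|_{L^\infty L^2}\lesssim\|u\|_\bb\,,\qquad\|u\|_{L^{1/\epsilon}L^2}\lesssim\|u\|_b\,,\qquad\|1_Iu\|_b\lesssim|I|^{\epsilon/2}\|u\|_\bb\,,
\end{equation}
and
\begin{align}
\label{L2}
\|u\|_{X^{0,\bb}_\pm(I)}&\lesssim\|u(t_0)\|_{L^2}+|I|^{\epsilon/2}\|1_I(\partial_t\mp i\Lambda)u\|_{-b}\,,\\
\label{L3}
\|(A,\Lambda^{-1}\partial_tA)\|_{H^{0,\bb}(I)}&\lesssim\|(A,\Lambda^{-1}\partial_tA)(t_0)\|_{L^2}+|I|^{\epsilon/2}\|1_I\Lambda^{-1}\Box A\|_{-b}\,.
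\end{align}

Next we need the improved Strichartz estimate of Klainerman and Tataru \cite{KT}.

\begin{lemma}\label{Str}
Let $u$ have frequency $N$. Let $u_\Gamma$ be its Fourier restrictions to the cubes $\Gamma$ of a tiling of $\R^3$ with side length $\nu$. Then
\begin{equation}\label{S1}
\Big(\sum_\Gamma\|u_\Gamma\|^2_{L^2L^\infty}\Big)^{\frac12}\lesssim\nu^{\frac12+}N^{\frac12}\|u\|_\bb\,.
\end{equation}
If $u_j$ has frequency $N_j$ and $\frac1{p_2}+\frac1{p_3}=\frac12$, then
\begin{equation}\label{S2}
\Big|\int u_1u_2u_3\,dxdt\Big|\lesssim N_{\min}^{\frac12+}N_1^{\frac12}\|u_1\|_\bb\|u_2\|_{L^{p_2}L^2}\|u_3\|_{L^{p_3}L^2}\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\nu\le N$. By stationary phase the kernel of $e^{\pm it|\nabla|}$, smoothly localized near $\Gamma$, is $O(\nu^3(1+|t|\nu^2/N)^{-1})$. The integral of this bound over $|t|\le1$ is $O(\nu N\log(1+\nu))$. The $TT^*$ argument, the transfer principle, and square summation over cubes and unit time intervals give (\ref{S1}). For cubes of side $N_{\min}$, almost orthogonality bounds the integral over $x$ in (\ref{S2}) by $(\sum\|u_{1,\Gamma}\|_{L^\infty}^2)^{1/2}\|u_2\|_{L^2}\|u_3\|_{L^2}$.
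\end{proof}

Multilinear complex interpolation gives the following way to pass from $\bb$ to $b$.

\begin{lemma}\label{Int}
Suppose that a multilinear estimate holds with constant $K$ when some of its arguments are measured in $\|\cdot\|_\bb$, and with constant $KR^C$, $R\ge1$, when they are measured in $\|\cdot\|_{1/4}$. Then it holds with constant $KR^{0+}$ when they are measured in $\|\cdot\|_b$.
\end{lemma}

In all our applications the second hypothesis follows from H\"older's and Bernstein's inequalities, because $\|u\|_{L^pL^2}\lesssim\|u\|_{1/4}$ for $2\le p\le4$.

\begin{lemma}\label{Bil}
Let $u_j$ have frequency $N_j$, and let $*$ denote integration over $\zeta_1+\zeta_2+\zeta_3=0$. Then
\begin{align}
\label{B0}\|u_1\|_{L^2L^\infty}&\lesssim N_1^{1+}\|u_1\|_b\,,\\
\label{B1}\|S_{N_3}(u_1u_2)\|_{L^2L^2}&\lesssim N_{\max}^{0+}\big(N_{\min}\min(N_1,N_2)\big)^{\frac12}\|u_1\|_b\|u_2\|_b\,,\\
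\label{B2}\int_*|\xi_1\times\xi_2|\prod_{j=1}^3|\widehat u_j(\zeta_j)|&\lesssim N_{\min}N_{\max}^{\frac32+}\prod_{j=1}^3\|u_j\|_b\,.
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{Int} we may replace $b$ by $\bb$. Then (\ref{B0}) and (\ref{B1}) follow from Lemma \ref{Str}. By Heron's formula, $4|\xi_1\times\xi_2|^2$ is the product of the four numbers $\big||\xi_1|\pm|\xi_2|\pm|\xi_3|\big|$. Two of them are $O(N_{\min})$, and one is at most $\sum_j\big||\tau_j|-|\xi_j|\big|$. Hence
\begin{equation}\label{Heron}
|\xi_1\times\xi_2|^2\lesssim N_{\min}N_{\max}^2\sum_j\langle|\tau_j|-|\xi_j|\rangle\,.
\end{equation}
We put the factor with the largest modulation in $L^2L^2$ and apply (\ref{S2}).
\end{proof}

Let $\frac{13}{20}\le s<1$, $0\le\theta\le1$ and $0<T\le1$. Let $\phi_\pm$ and a real vector field $A$ be given on $[0,T]$, and let $A^*$ be a divergence-free solution of $\Box A^*=G$. We say that $(H_\theta)$ holds if there is a constant $M$ with the following properties.
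\begin{itemize}
\item[(i)] $N^s\|1_IS_N\phi_\pm\|_b+N^r\|1_IS_NA\|_b\le M$ for all $N$ and all intervals $I\subset[0,T]$ with $|I|\le N^{-\theta}$.
\item[(ii)] $\|\phi_\pm\|_{L^\infty H^s}\le M$.
\item[(iii)] If $\theta=0$, then $\|(A^*,\partial_tA^*)(0)\|_{H^r\times H^{r-1}}\le M$. If $\theta>0$, then $A^*=A$ and $\|(A,\partial_tA)\|_{L^\infty(H^s\times H^{s-1})}\le M$.
\end{itemize}

\begin{prop}\label{PropN}
Assume $(H_\theta)$, and let $I\subset[0,T]$, $|I|\le N^{-\theta}$. With constants depending on $M$,
\begin{align}
\label{Na}\|1_IS_NG\|_{-b}&\lesssim N^{1-r-c}\,,\\
\label{Nb}\|1_IS_N\cN_\pm\|_{-b}&\lesssim N^{-s-c}+\sum_{N'\sim N}\sum_{\iota=\pm}\big(\|1_IS_{N'}\phi_\iota\|_b+\|S_{N'}\phi_\iota\|_{L^\infty L^2}\big)\,.
\end{align}
\end{prop}

For $\theta=0$, $G$ and $\cN_\pm$ are finite sums of multilinear expressions in $\phi_\pm$, $A$ and the data of $A^*$. The proof bounds each of them by the product of the norms of its arguments, so it also gives the corresponding estimates for differences. Prop.~\ref{PropN} yields our result in Coulomb gauge.

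\begin{prop}\label{PropC}
Let $\frac{13}{20}<s<1$.\\
1. For any $R$ there is $T>0$ with the following property. For all data $(A,\partial_tA,\phi,\psi)(0)$ of norm at most $R$ in $(H^s\times H^{s-1})^2$, with the first two divergence-free, (\ref{C}) has a solution in the class (\ref{natC}) with $\phi_\pm\in X_\pm^{s,\bb}([0,T])$. In these norms it is a Lipschitz function of the data.\\
2. Solutions are unique in the class (\ref{natC}).
\end{prop}

\section{Proof of Prop. \ref{PropN}}
If $\theta=0$ it suffices to consider $I=[0,T]$. We often cut $I$ into shorter intervals in order to use (i) at a higher frequency. This costs a factor equal to the number of pieces. We also use that for $y,\nu\ge1$, $a,k>0$ and $0<g<m$,
\begin{equation}\label{min}
\min(y^a,\nu^{k(m-a)})\le y^g\,\nu^{k(\sqrt m-\sqrt g)^2}\,.
\end{equation}
This is clear unless $g<a<m$. In that case we take the geometric mean with weights $\frac ga$ and $1-\frac ga$, and note that $(m-a)(1-\frac ga)\le(\sqrt m-\sqrt g)^2$.

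\smallskip\noindent
{\bf Claim 1:} If $|I|\le\nu^{-\theta}$ and $p=\frac1{1-\epsilon}$, then $S_\nu(A|\phi|^2)$ and $S_\nu(|A|^2\phi)$ are $O(\nu^{1-s-c})$ in $L^p(I,L^2)$. By (\ref{L1}) and duality the same bound holds in $\|1_I\cdot\|_{-b}$.

Let $u_j$ have frequency $N_j$, where $N_1\ge N_2\ge N_3$ and $N_1\gtrsim\nu$. We test with $w\in L^\infty L^2$ of frequency $\nu$ and estimate $\|u_1u_3\|_{L^2L^2}\|u_2w\|_{L^2L^2}$ by Lemma \ref{Str}. This gives
$$\|S_\nu(u_1u_2u_3)\|_{L^1L^2}\lesssim N_1^{0+}N_3N_2^{\frac12}\min(\nu,N_2)^{\frac12}\prod_j\|u_j\|_\bb\,.$$
By Lemma \ref{Int}, and interpolation with the trivial bound in $L^{4/3}L^2$, we may replace $\bb$ by $b$ and $L^1L^2$ by $L^pL^2$. On intervals of length $N_1^{-\theta}$ the product of the three norms is $O(N_1^{-r}N_2^{-r}N_3^{-s})$.

We multiply the resulting bounds by $\nu^{s-1}$. If $N_1\sim\nu$ we obtain $\nu^{1-2r+}=\nu^{-0.12+}$. If $N_1=y\nu\gg\nu$, then $N_2\sim N_1$, and we cut $I$ into $O(y^\theta)$ pieces. We obtain
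$$N_1^{0+}\nu^{1-2r}y^{\frac32-2r-s+\theta}\le N_1^{0+}\nu^{-0.12}y^{\theta-0.27}\,,$$
which suffices for $\theta=0$. For $\theta>0$ all factors lie in $L^\infty H^s$, and Bernstein's inequality gives the second bound
$$|I|^{\frac1p}\nu^{s+\frac12}N_1^{\frac32-3s}\le\nu^{0.7-\theta+}y^{-0.45}\,.$$
The smaller of the two is $N_1^{0+}\nu^{-0.12}y^{-0.45}\min(y^{\theta+0.18},\nu^{0.82-\theta})$. By (\ref{min}) with $k=m=1$ and $g=0.449$ it is at most $\nu^{-0.01+}y^{-0.001+}$. Summation proves the claim.

\smallskip
From now on $u_3,u_4$ have frequencies $\lambda_3,\lambda_4$ and signs $\iota_3,\iota_4$, and $\mu=\max(\lambda_3,\lambda_4)$. We polarize $\rho$ and $J$:
\begin{equation}\label{rhoJ}
\big(\widehat\rho,\widehat J\,\big)(u_3,u_4)(\zeta)=-\frac12\int_{\zeta_3-\zeta_4=\zeta}\big(\iota_3\Lambda(\xi_3)+\iota_4\Lambda(\xi_4),\,\xi_3+\xi_4\big)\,\widehat u_3(\zeta_3)\overline{\widehat u_4(\zeta_4)}\,.
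\end{equation}
We measure these sources by
$$Z_\nu(u_3,u_4)=\nu^{-\frac32}\|S_\nu\rho(u_3,u_4)\|_{L^2L^2}+\nu^{-1}\|S_\nu PJ(u_3,u_4)\|_{-b}\,.$$
This vanishes unless $\mu\gtrsim\nu$.

\smallskip\noindent
{\bf Claim 2:} Let $I=[t_0,t_1]$, $|I|\le\nu^{-\theta}$, and let $u_j=1_IS_{\lambda_j}\phi_{\iota_j}$, possibly multiplied by $e^{-(t-t_0)/2}$. Then $\sum_{\lambda_3,\lambda_4}Z_\nu(u_3,u_4)\lesssim\nu^{-0.57+}$.

For general $u_3,u_4$ we have
\begin{align}
\label{Z1}Z_\nu(u_3,u_4)&\lesssim\nu^{0+}\mu\,\|u_3\|_{L^4L^2}\|u_4\|_{L^4L^2}\,,\\
\label{Z2}Z_\nu(u_3,u_4)&\lesssim\nu^{-1}\mu^{\frac12+}\min(\lambda_3,\lambda_4)\|u_3\|_b\|u_4\|_b\,.
\end{align}
Indeed, (\ref{Z1}) follows by placing the product in $L^2L^1$ and using Bernstein's inequality for $\rho$ and the dual of (\ref{B0}) for $J$. It implies (\ref{Z2}) for $\nu=1$. For $\nu\ge2$ we use (\ref{B1}) and (\ref{B2}), together with $|P(\xi_3+\xi_4)|=2|\xi_3\times\xi_4|/|\xi|$ and $\mu\min(\nu,\lambda_3,\lambda_4)\sim\nu\min(\lambda_3,\lambda_4)$.

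By (\ref{Z2}) the terms with $\mu<16\nu$ contribute
\begin{equation}\label{Z3}
O(\nu^{\frac12-2s+})\,,
\end{equation}
which is enough. If $\mu=y\nu\ge16\nu$, then $\lambda_3\sim\lambda_4$. We use either (\ref{Z2}) on $O(y^\theta)$ subintervals, or (\ref{Z1}) and (ii). This gives
$$Z_\nu\lesssim\mu^{0+}\nu^{-0.8}y^{-0.3}\min\big(y^{\theta+0.5},\nu^{\frac{1-\theta}2}\big)\,.$$
By (\ref{min}) with $k=\frac12$, $m=\frac32$ and $g=0.299$ this is at most $\nu^{-0.57+}y^{-0.001+}$. The claim follows.

Claims 1 and 2 prove (\ref{Na}). With (\ref{L3}) and (iii) they also give
\begin{equation}\label{pot}
\nu^{\frac12}\|1_IS_\nu A_0\|_{L^2L^2}+\|1_IS_\nu A^*\|_b\lesssim\nu^{-r}\qquad(\nu\ge2,\ |I|\le\nu^{-\theta})\,.
\end{equation}

\smallskip
The next two claims concern a potential of frequency $\nu$ acting on a wave of frequency about $\lambda$, where $2\le\nu\le\lambda/16$. Let $u_1,u_2$ have signs $\iota_1,\iota_2$ and Fourier supports in $\lambda/2\le|\xi_j|\le4\lambda$, and let $\|u_1\|_b,\|u_2\|_b\le1$. We write
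$$\zeta=\zeta_1-\zeta_2\,,\quad d=\langle|\tau|-|\xi|\rangle\,,\quad d_j=\langle\tau_j-\iota_j|\xi_j|\rangle\,,\quad d_{jk}=d_j+d_k\,,$$
$$\cL(m)=\int_{\nu\le|\xi|<2\nu}|m|\,|\widehat u_1(\zeta_1)|\,|\widehat u_2(\zeta_2)|\,d\zeta_1d\zeta_2\,.$$
Let $(A_0,A)$ be any potential of frequency $\nu$ with $\dv A=0$. Then $\widehat A\cdot\xi_2=\frac12\widehat A\cdot(\xi_1+\xi_2)$, and the definition of $Q_\pm$ shows that
\begin{equation}\label{QL}
\Big|\int Q_{\iota_1}(A_0,A;u_2)\,\overline{u_1}\,dxdt\Big|\lesssim\cL\big(m(A_0,A)\big)\,,
\end{equation}
where
$$m(A_0,A)=\begin{cases}\widehat A_0(\zeta)-v\cdot\widehat A(\zeta)\,,\quad v=\iota_1\dfrac{\xi_1+\xi_2}{|\xi_1|+|\xi_2|}&\text{if }\iota_1=\iota_2\,,\\[2mm] \frac\nu\lambda|\widehat A_0(\zeta)|+|\widehat A(\zeta)|&\text{if }\iota_1\ne\iota_2\,.\end{cases}$$

Let $\iota_1=\iota_2$. The substitution $(\zeta_1,\zeta_2)\to(-\zeta_2,-\zeta_1)$ reverses the signs and preserves $\zeta$ and $v$, so we may assume that both signs are $+$. Put
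$$h=|\xi_1|-|\xi_2|=v\cdot\xi\,,\quad\kappa=1+|\xi|-|h|\,,\quad\alpha=(\kappa/\nu)^{\frac12}\,,\quad\omega_j=\xi_j/|\xi_j|\,,$$
and let $Pv$ be the component of $v$ orthogonal to $\xi$. The law of cosines gives
\begin{equation}\label{geo}
|Pv|^2=(|\xi|^2-h^2)\Big(\frac1{|\xi|^2}-\frac1{(|\xi_1|+|\xi_2|)^2}\Big)\,,\qquad|\omega_1-\omega_2|^2=\frac{|\xi|^2-h^2}{|\xi_1||\xi_2|}\,.
\end{equation}
Thus $|Pv|\lesssim\alpha$ and $|\omega_1-\omega_2|\lesssim\alpha\nu/\lambda$, and also $|\xi\times\omega_j|\sim\nu|Pv|\lesssim\nu\alpha$. So if $\xi_1$ or $\xi_2$ is fixed and $\kappa\le E\lesssim\nu$, then $\xi$ lies in a cylinder $\mathcal C_E$ of length $O(\nu)$ and radius $O((\nu E)^{1/2})$. In particular, for fixed $\xi_1$ or $\xi_2$,
\begin{equation}\label{vol}
\int_{|\xi|<2\nu}\kappa^{-1}d\xi\lesssim\nu^2\log\nu\,.
\end{equation}
Let $\Omega=\{\kappa\ge10d_{12}\}$. Since $|\tau-h|\le d_{12}$, we have $|\tau|\le|\xi|$ and $d\sim\kappa$ on $\Omega$. If $\iota_1\ne\iota_2$ we put $\Omega=\emptyset$.

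\smallskip\noindent
{\bf Claim 3:} Let $Y=\nu^{\frac12}\|A_0\|_{L^2L^2}+\|A\|_b$. Then
\begin{equation}\label{LH1}
\cL\big(1_{\Omega^c}\,m(A_0,A)\big)+\cL\Big(1_\Omega\big(\tfrac{d_{12}}\kappa+\tfrac\nu\lambda\big)\widehat A_0\Big)\lesssim\nu^{\frac12+}Y\,.
\end{equation}
If $B$ is divergence-free and $\|B\|_*:=\|d\,\widehat B\|_{L^2_\xi L^\infty_\tau}$, then
\begin{equation}\label{LH2}
\cL\big(m(0,B)\big)\lesssim\nu^{\frac12+}\|B\|_*\,.
\end{equation}

All symbols in (\ref{LH1}) are bounded, so Lemma \ref{Int} applies with $R=\nu$. We may therefore use the norms $\|\cdot\|_\bb$ for $u_1,u_2,A$. If $\iota_1\ne\iota_2$, then $d+d_{12}\gtrsim\lambda$. If $\iota_1=\iota_2$, then $\kappa\lesssim d_{12}$ and $|Pv|\lesssim(d_{12}/\nu)^{1/2}$ outside $\Omega$. So it suffices to consider the four symbols
$$\tfrac\nu\lambda\widehat A_0\,,\qquad(d/\lambda)^{\frac12}\widehat A\,,\qquad(d_{12}/\nu)^{\frac12}\widehat A\,,\qquad(d_{12}/\kappa)^{\frac12}\widehat A_0\,.$$
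For the first two we apply (\ref{S2}) with the potential in $L^2L^2$, which gives the factor $\nu^{\frac12+}\lambda^{\frac12}$. For the third we place $A$ in $L^2L^\infty$, the wave with the larger modulation in $L^2L^2$, and the other one in $L^\infty L^2$. For the fourth we may replace $d_{12}$ by $d_1$, by symmetry. The Cauchy-Schwarz inequality bounds its contribution by
$$\sup_{\zeta_1}\Big(\int_{|\xi|<2\nu}\kappa^{-1}d_2^{-2\bb}\,d\zeta\Big)^{\frac12}\|A_0\|_{L^2L^2}\|u_1\|_\bb\|u_2\|_\bb\,,$$
and (\ref{vol}) completes the proof of (\ref{LH1}).

Next, $\|\widehat u_j\|_{L^2_\xi L^1_\tau}\lesssim\|u_j\|_\bb$. Schur's test in $(\xi_1,\xi_2)$, the Cauchy-Schwarz inequality and (\ref{vol}) therefore give, for any $W$,
\begin{equation}\label{Schur}
\cL(1_\Omega\kappa^{-\frac12}\widehat W)\lesssim\nu^{1+}\|\widehat W\|_{L^2_\xi L^\infty_\tau}\|u_1\|_\bb\|u_2\|_\bb\,.
\end{equation}
Since $|\tau|\le2\nu$ on $\Omega$, Lemma \ref{Int} allows us to replace $\bb$ by $b$ here. On $\Omega$ we have $|v\cdot\widehat B|\lesssim\nu^{-1/2}\kappa^{-1/2}d|\widehat B|$. Outside $\Omega$ we use (\ref{LH1}) and $\|B\|_b\lesssim\|B\|_*$. This proves (\ref{LH2}).

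\smallskip
Let $q(\zeta)=|\xi|^2-(\tau-i)^2$, so that $|q|=d\,\langle|\tau|+|\xi|\rangle$. The potential generated by $(u_3,u_4)$ is defined, at frequency $\nu$, by
\begin{equation}\label{gen}
\widehat A_0=-|\xi|^{-2}\widehat\rho(u_3,u_4)\,,\qquad\widehat A=-q^{-1}P\widehat J(u_3,u_4)\,.
\end{equation}
It satisfies $Y\lesssim Z_\nu(u_3,u_4)$.

\smallskip\noindent
{\bf Claim 4:} Let $(A_0,A)$ be given by (\ref{gen}), where $u_3,u_4$ are supported in a union of disjoint time intervals $I_k$. Then
$$\cL\big(m(A_0,A)\big)\lesssim\nu^{\frac12+}Z_\nu(u_3,u_4)+\mu^{0+}(\lambda_3\lambda_4)^{\frac12}\sum_k\|1_{I_k}u_3\|_b\|1_{I_k}u_4\|_b\,.$$

By (\ref{LH1}) only $\Omega$ has to be considered. We write
$$\widehat A_0-v\cdot\widehat A=\frac{q-|\xi|^2|Pv|^2}q\,\widehat A_0+\frac{Pv\cdot(\widehat J-v\widehat\rho)}q\,.$$
By (\ref{geo}),
$$q-|\xi|^2|Pv|^2=h^2-(\tau-i)^2+\frac{|\xi|^2(|\xi|^2-h^2)}{(|\xi_1|+|\xi_2|)^2}=O\Big(\nu d_{12}+\frac{\nu^3\kappa}{\lambda^2}\Big)\,.$$
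As $|q|\sim\nu\kappa$ on $\Omega$, the first term is covered by (\ref{LH1}). The second term is additive over the $I_k$. It is thus enough to prove
\begin{equation}\label{quad}
\int m_*\prod_{j=1}^4|\widehat u_j(\zeta_j)|\lesssim\mu^{0+}(\lambda_3\lambda_4)^{\frac12}\prod_{j=1}^4\|u_j\|_b\,,
\end{equation}
where we integrate over $\zeta_1-\zeta_2=\zeta_3-\zeta_4=\zeta$, $\nu\le|\xi|<2\nu$, and
$$m_*=1_\Omega\frac\alpha{\nu\kappa}\Big|P\Big(\xi_3+\xi_4-\big(\iota_3\Lambda(\xi_3)+\iota_4\Lambda(\xi_4)\big)v\Big)\Big|\,.$$
Since $m_*\lesssim\mu$, Lemma \ref{Int} applies with $R=\mu$, and we may assume $\|u_j\|_\bb=1$. We compare $m_*$ on $\Omega$ with
$$m_1=\frac\alpha{\nu\kappa}(\mu d_{34})^{\frac12}\,,\quad m_2=\frac\mu{\nu\min(\lambda,\mu)}\,,\quad m_3=\frac{\alpha\mu}{\nu\kappa}|\omega_1-\omega_4|^{\frac12}|\omega_2-\omega_3|^{\frac12}\,.$$
Note that $m_2\ge\nu^{-1}=\alpha^2/\kappa$.\\
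{\bf Case 1:} $\mu<16\nu$ or $\iota_3\ne\iota_4$. The coefficient of $v$ is $O(\nu)$, so this term contributes $O(\nu^{-1})$. If $\mu<16\nu$, then (\ref{Heron}) gives $|P(\xi_3+\xi_4)|\lesssim\nu^{1/2}(\kappa+d_{34})^{1/2}$. Otherwise $|\tau|\le2\nu$ forces $d_{34}\gtrsim\mu$, whence $|\xi_3+\xi_4|\lesssim(\mu d_{34})^{1/2}$. Thus $m_*\lesssim m_1+m_2$.\\
{\bf Case 2:} $\mu\ge16\nu$ and $\iota_3=\iota_4$. As before we may take both signs to be $+$. With $v'=(\xi_3+\xi_4)/(|\xi_3|+|\xi_4|)$ we have $m_*\lesssim\frac{\alpha\mu}{\nu\kappa}|v-v'|$. Now $v$ lies on the segment from $\omega_1$ to $\omega_2$, and $v'$ on the segment from $\omega_3$ to $\omega_4$. Hence
$$|v-v'|\le\min(|\omega_1-\omega_4|,|\omega_2-\omega_3|)+|\omega_1-\omega_2|+|\omega_3-\omega_4|\,.$$
By (\ref{geo}) the last two terms are $O(\alpha\nu/\lambda)$ and $O(\mu^{-1}\nu^{1/2}(\kappa+d_{34})^{1/2})$. Thus $m_*\lesssim m_1+m_2+m_3$.

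It remains to prove (\ref{quad}) for these three symbols.\\
{\bf The symbol $m_1$.} By symmetry we replace $d_{34}$ by $d_3$. Let $\widehat W(\zeta)=\int d_3^{1/2}|\widehat u_3||\widehat u_4|$. By (\ref{S2}),
$$\|\widehat{S_\nu W}\|_{L^2_\xi L^\infty_\tau}\le\|S_\nu W\|_{L^1L^2}\lesssim\min(\nu,\lambda_3,\lambda_4)^{\frac12+}\lambda_4^{\frac12}\lesssim\mu^{0+}(\nu/\mu)^{\frac12}(\lambda_3\lambda_4)^{\frac12}\,.$$
Since $\frac\alpha{\nu\kappa}=\nu^{-3/2}\kappa^{-1/2}$, the estimate follows from (\ref{Schur}).\\
{\bf The symbol $m_2$.} If $\mu\le\lambda$, we decompose $u_3,u_4$ into cubes of side $\nu$. Each cube interacts with $O(1)$ others. We use (\ref{S1}) for these two factors and $L^\infty L^2$ for $u_1,u_2$, and obtain $m_2\,\nu^{1+}(\lambda_3\lambda_4)^{1/2}$. If $\mu>\lambda$ we exchange the two pairs and obtain $m_2\,\nu^{1+}\lambda$. Both bounds suffice, because $\lambda_3\sim\lambda_4$ in the second case.\\
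{\bf The symbol $m_3$.} It occurs only in Case 2, where $\lambda_3\sim\lambda_4\sim\mu$. We restrict to $\kappa\sim E$ for one of $O(\log\nu)$ dyadic values $E$. Then $\frac\alpha{\nu\kappa}\sim\nu^{-3/2}E^{-1/2}$. We apply the Cauchy-Schwarz inequality, grouping $u_1$ with $u_4$ and $u_2$ with $u_3$. It then suffices to show
\begin{equation}\label{area}
\sup_{\zeta_1,\zeta_4}\int_{\xi\in\mathcal C_E}\frac{|\omega_2-\omega_3|}{(d_2d_3)^{2\bb}}\,d\zeta\lesssim\nu^{\frac32}E^{\frac12}
\end{equation}
and the same estimate with the pairs $(1,4)$ and $(2,3)$ exchanged, which has the same proof. The function $\Phi(\xi)=|\xi_1-\xi|+|\xi_4+\xi|$ is convex, and $|\nabla\Phi|=|\omega_2-\omega_3|$. After integration in $\tau$ the integral in (\ref{area}) is bounded by
$$\int_{\mathcal C_E}|\nabla\Phi|\,\langle\tau_1+\tau_4-\Phi\rangle^{-2\bb}d\xi\lesssim\sup_{z>\min\Phi}\ \mathrm{area}\big(\mathcal C_E\cap\{\Phi=z\}\big)\,,$$
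where we used the coarea formula. This surface is part of the boundary of a convex subset of $\mathcal C_E$. Its area is therefore at most that of $\partial\mathcal C_E$, which is $O(\nu^{3/2}E^{1/2})$. This proves Claim 4.

\smallskip\noindent
{\bf Claim 5:} (\ref{Nb}) holds.

We write $\lambda$ for $N$. The cubic term is covered by Claim 1, and the linear term is a bounded operator supported in $|\xi|\le1$. In $Q_\pm$ we decompose the potential into frequencies $\nu$ and $\phi_\pm$ into frequencies $\lambda'$. We test with $w$ of frequency $\lambda$, supported in $I$, with $\|w\|_b\le1$.\\
{\bf Term 1:} $\nu=1$. The functions $\F S_1A_0$ and $\F S_1A^*$ are bounded in $L^\infty_tL^1_\xi$, by (ii), (\ref{Na}) and (\ref{L3}). As $\lambda'\sim\lambda$, this term is bounded in $L^2L^2$ by the sum in (\ref{Nb}).\\
{\bf Term 2:} $\nu\ge2$ and $\nu>\lambda/16$, so that $\lambda'\lesssim\nu$. The symbol multiplying $\widehat A_0$ is $O(\nu/\lambda)$, and $|\widehat{A^*}\cdot\xi'|\le|\widehat{A^*}|\,|\xi\times\xi'|/|\xi|$ for any $\xi'$. On an interval of length $O(\nu^{-\theta})$, (\ref{B1}), (\ref{B2}) and (\ref{pot}) therefore give the bound
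$$\nu^{\frac12-r+}\,\frac{\min(\lambda,\lambda')}\lambda\,(\lambda')^{-s}\,.$$
For $\nu\sim\lambda$ this sums to $\lambda^{-s-0.06+}$. If $\nu=y\lambda\gg\lambda$, then $\lambda'\sim\nu$. Cutting $I$ into $O(y^\theta)$ pieces, we obtain $\lambda^{-s-0.06+}y^{\theta-0.71+}$. This suffices if $\theta\le0.705$.

If $\theta>0.705$ we use (\ref{B0}) for $w$ and (ii) for $\phi_\pm$. By (\ref{pot}), $\|1_IS_\nu A_0\|_{L^2L^2}\lesssim y^{\theta/2}\nu^{-1/2-r}$. So the terms with $A_0$ are
$$O\big(\lambda^{0+}y^{\frac\theta2}\nu^{\frac12-r-s}\big)=O\big(\lambda^{-s-0.06+}y^{-0.21}\big)\,.$$
By (iii) the term with $A^*\cdot\nabla\phi=\dv(A\phi)$ is
$$O\big(\lambda^{1+}|I|^{\frac12}\nu^{-2s}\big)=O\big(\lambda^{-s-0.0025+}y^{-1}\big)\,.$$
Both bounds can be summed.\\
{\bf Term 3:} $2\le\nu\le\lambda/16$, so that $\lambda'\sim\lambda$. We translate time so that $I=[0,t_1]$ and continue $A^*$ for $t>t_1$ as a free wave. Put $\tilde A=e^{-t}1_{t\ge0}A^*$ and $\tilde A_0=e^{-t}1_IA_0$. Then
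$$1_IQ_\pm(A_0,A^*;\phi)=Q_\pm(\tilde A_0,\tilde A;e^t1_I\phi)\,,$$
$$q\,\widehat{\tilde A}=\widehat{e^{-t}1_IG}+\F\partial_tA^*(0)+(1+i\tau)\F A^*(0)\,.$$
Hence $S_\nu(\tilde A_0,\tilde A)$ is the sum of the potentials generated by $u_j=e^{-t/2}1_IS_{\lambda_j}\phi_{\iota_j}$, $j=3,4$, and of a potential $(0,B)$ which contains the data and the cubic term. By (iii) and Claim 1, $\|B\|_*\lesssim\nu^{-r}$.

We divide by the sum in (\ref{Nb}) and show that the total contribution is $O(1)$. By (\ref{QL}) and (\ref{LH2}), $B$ contributes $\nu^{\frac12-r+}$. If $\mu\le\lambda$ or $\theta=0$, Claim 4 with a single interval bounds the contribution of $(u_3,u_4)$ by $\nu^{\frac12+}Z_\nu+\mu^{\frac12-s+}$. If $\mu>\lambda$ and $\theta>0$, Claim 4 gives
$$\nu^{\frac12+}Z_\nu+(\mu/\lambda)^\theta\mu^{-0.3+}\,.$$
In this case we have a second bound. By (\ref{B0}), Bernstein's inequality and (\ref{Z1}), the generated potential is $O(\nu^{1+}|I|^{1/2}\mu^{-0.3})$ in $L^2L^\infty$. Placing $\phi_\pm$ in $L^\infty L^2$ and $w$ in $L^{1/\epsilon}L^2$, we obtain the bound
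$$\nu^{1+}|I|^{1-\epsilon}\mu^{-0.3}\le\lambda^{1-\theta}\mu^{-0.3+}\,.$$
Now $\min((\mu/\lambda)^\theta,\lambda^{1-\theta})\le\mu^{\theta(1-\theta)}\le\mu^{1/4}$. So in all cases $(u_3,u_4)$ contributes at most $\nu^{\frac12+}Z_\nu+\mu^{-0.05+}$. By Claim 2, and because $\nu\lesssim\mu$, this is summable over $\nu,\lambda_3,\lambda_4$. The proof of Prop.~\ref{PropN} is complete. \qed

\section{Proof of Prop. \ref{PropC}}
\noindent{\bf Claim 1:} For $\frac{13}{20}\le s<1$ and small $T$ there is a solution in
$$\mathcal X^s=\big\{(\phi_+,\phi_-,A)\in X_+^{s,\bb}([0,T])\times X_-^{s,\bb}([0,T])\times H^{r,\bb}([0,T])\big\}\,.$$
It is unique in $\mathcal X^s$ and depends on the data in a Lipschitz way.

Given $(\phi_\pm,A)\in\mathcal X^s$, we solve first $\Box A^*=G$ and then $(\partial_t\mp i\Lambda)\phi^*_\pm=\cN_\pm$, both with the prescribed data. Hypothesis $(H_0)$ holds. We square sum (\ref{Na}) and (\ref{Nb}) and use (\ref{L2}) and (\ref{L3}). On a ball of radius $M$ the map $(\phi_\pm,A)\to(\phi_\pm^*,A^*)$ is then bounded by $CR+T^{\epsilon/2}C(M)$, and has Lipschitz constant $T^{\epsilon/2}C(M)$. The contraction principle proves the claim.

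\smallskip\noindent
{\bf Claim 2:} $A\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$.

It suffices to show that for $\nu\ge2$ the Duhamel part of $S_\nu(A,\Lambda^{-1}\partial_tA)$ is $O(\nu^{-s-c})$ in $L^\infty L^2$. For the cubic term this is Claim 1 of Section 3. For $J(u_3,u_4)$ with $\mu<16\nu$ it follows from (\ref{Z3}) and (\ref{L3}).

For $\mu\ge16\nu$ we argue by duality. Let $\|g\|_{L^2}=1$, $t'\le T$ and $B=1_{[0,t']}e^{\pm it|\nabla|}S_\nu Pg$. Then $\|B\|_*\lesssim1$. By (\ref{rhoJ}) and (\ref{LH2}), with $u_3,u_4$ in the place of $u_1,u_2$,
$$\Big|\int J(u_3,u_4)\cdot\overline B\,dxdt\Big|\lesssim\mu\,\nu^{\frac12+}\|u_3\|_b\|u_4\|_b\,.$$
These terms therefore contribute $\sum_{\mu\ge16\nu}\nu^{-\frac12+}\mu^{1-2s}\lesssim\nu^{\frac12-2s+}$, as required. The same estimates apply to differences, so part 1 is proved.

\smallskip
For part 2, consider any solution in the class (\ref{natC}) with $s>\frac{13}{20}$. We may assume $T\le1$. Conditions (ii) and (iii) hold, with $A^*=A$.

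\smallskip\noindent
{\bf Claim 3:} $(H_1)$ holds.

By (\ref{C}) and (\ref{prod}), $\partial_t\phi_\pm\in L^\infty H^{s-1}$. Let $f$ have frequency $N$ and let $|I|\le N^{-1}$. Characteristic functions of subintervals of $I$ are bounded in $H^b(\R)$, so
$$\|1_If\|_b\lesssim\|1_If\|_{H^b_tL^2_x}+N^b\|1_If\|_{L^2L^2}\lesssim\|f\|_{L^\infty L^2}+N^{-1}\|\partial_tf\|_{L^\infty L^2}\,.$$
We apply this to $S_N\phi_\pm$ and $S_NA$.

\smallskip\noindent
{\bf Claim 4:} For $0<\theta\le1$, $(H_\theta)$ implies $(H_{(1-\epsilon/2)\theta})$.

Let $|I|\le N^{-\theta}$. The right-hand side of (\ref{Nb}) is $O(N^{-s})$. So Prop.~\ref{PropN} and (\ref{L1})--(\ref{L3}) give
$$N^s\|1_IS_N\phi_\pm\|_b+N^r\|1_IS_NA\|_b\lesssim|I|^{\epsilon/2}\le N^{-\theta\epsilon/2}\,.$$
An interval of length at most $N^{-(1-\epsilon/2)\theta}$ is a union of $O(N^{\theta\epsilon/2})$ such intervals, and the claim follows.

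\smallskip
After finitely many steps we reach $(H_\theta)$ with $0<\theta<\min(c,s-\frac{13}{20})$. We add (\ref{Na}) and (\ref{Nb}) over $O(N^\theta)$ intervals covering $[0,T]$. This shows that $1_{[0,T]}G\in H^{r-1,-b}$ and $1_{[0,T]}\cN_\pm\in X_\pm^{13/20,-b}$. By (\ref{L2}) and (\ref{L3}) the solution lies in $\mathcal X^{13/20}$. By Claim 1, two such solutions that agree at some time agree for a short time afterwards. By continuity they agree on $[0,T]$. \qed

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}
The return to the temporal gauge rests on the following estimate, which includes the endpoint $l=4s-2$.

\begin{lemma}\label{cf}
Let $\frac12<s<1$ and $0<l\le\min(s,4s-2)$. For any choice of signs,
$$\Big\|\nabla\Delta^{-1}\int_0^t\rho(u,u')\,dt'\Big\|_{C^0([0,1],H^l)}\lesssim\|u\|_{X^{s,\bb}_\pm}\|u'\|_{X^{s,\bb}_{\pm'}}\,.$$
\end{lemma}
\begin{proof}
The frequency $\nu=1$ is harmless, since $\F S_1\rho$ is bounded. For $\nu\ge2$ and $\|u_3\|_\bb=\|u_4\|_\bb=1$ we estimate
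$$K=\sup_{0\le t\le1}\Big\|S_\nu\int_0^tu_3\overline{u_4}\,dt'\Big\|_{L^2}\,.$$
The corresponding part of the left-hand side is bounded by $\nu^{l-1}\mu$ times such quantities. We use
\begin{equation}\label{LxLt}
\|S_Nu\|_{L^4_xL^2_t}\lesssim N^{\frac14}\|u\|_\bb\,,\qquad\|u_\Gamma\|_{L^\infty_xL^2_t}\lesssim N\|u_\Gamma\|_\bb\,,
\end{equation}
where $\Gamma$ is a cube of side $N$. The first estimate is \cite{T1}, Prop.~4.1. For free waves the second follows from Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality, because a sphere meets $\Gamma$ in a set of area $O(N^2)$. The transfer principle gives the general case.\\
{\bf Case 1:} $\min(\lambda_3,\lambda_4)>\mu/16$. The first estimate in (\ref{LxLt}) gives $K\lesssim\mu^{1/2}$. The second, with cubes of side $\nu$ and the other factor in $L^2L^2$, gives $K\lesssim\nu$. Since $0<l<1$,
$$\sum_\nu\nu^{l-1}\mu\min(\nu,\mu^{\frac12})\lesssim\mu^{1+\frac l2}\le\mu^{2s}\,.$$
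We sum over $\lambda_3\sim\lambda_4$ by the Cauchy-Schwarz inequality.\\
{\bf Case 2:} $\lambda_4\le\mu/16$, so that $\lambda_3=\mu\sim\nu$ (the remaining case is symmetric). We split $u_3$ at $|\tau|=\mu/2$ and $u_4$ at $|\tau|=\mu/4$ into low and high time frequencies. Then $u_3^{lo}$ and $u_4^{hi}$ are $O(\mu^{-1/2})$ in $L^2L^2$. By (\ref{LxLt}), $u_3^{lo}\overline{u_4}$ contributes $\mu^{-1/2}\lambda_4$ to $K$. By (\ref{LxLt}) and Bernstein's inequality, $u_3^{hi}\overline{u_4^{hi}}$ contributes $\mu^{1/4}\cdot\lambda_4^{3/4}\mu^{-1/2}$. The product $u_3^{hi}\overline{u_4^{lo}}$ has time frequencies at least $\mu/4$, so it contributes at most $\mu^{-1}\|u_3^{hi}\overline{u_4^{lo}}\|_{L^\infty L^2}\lesssim\mu^{-1}\lambda_4^{3/2}$. Altogether $K\lesssim\mu^{-1/4}\lambda_4^{3/4}$, and
$$\nu^{l-1}\mu K(\mu\lambda_4)^{-s}\lesssim\mu^{-\frac14}\lambda_4^{\frac34-s}\,.$$
This is summable, because $s>\frac12$.

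The dyadic pieces are continuous in $t$, and their series converges uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
1. We may assume $s<1$. By Lemma \ref{Gauge}, two solutions with the same data give solutions of (\ref{C}) with the same data. These coincide by Prop.~\ref{PropC}. Then so do the functions $\chi(0)+\int_0^tA_0\,dt'$, and hence the original solutions.

2. Put $\chi_0=-\Delta^{-1}\dv a$ and solve (\ref{C}) with data $(Pa,Pa',e^{i\chi_0}\phi_0,e^{i\chi_0}\phi_1)$. Since $s\ge\frac23$, Lemma \ref{cf} applies with $l=s$. So $\chi=\chi_0+\int_0^tA_0\,dt'$ belongs to $C^0\mathcal G^s\cap C^1\mathcal G^{s-1}$. The pair
\begin{equation}\label{back}
(A-\nabla\chi,\ e^{-i\chi}\phi)
\end{equation}
therefore lies in (\ref{nat}), has the data (\ref{data}), and is a Lipschitz function of them.

It remains to see that it solves (\ref{T}). For data in $H^1\times L^2$, (\ref{T}) has a global solution with $s=1$ in (\ref{nat}), by \cite{P1}, Theorem 1.1. By Lemma \ref{Gauge} and Prop.~\ref{PropC} this solution equals (\ref{back}). For general data we approximate $a,Pa',\phi_0,\phi_1$ by smooth functions and define $(1-P)a'$ by the constraint. By (\ref{prod}) the data converge, and we can pass to the limit in (\ref{T}).

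3. The main theorem of \cite{KRT} gives the following for $\frac{\sqrt3}2<s<1$. For smooth solutions in Coulomb gauge, the quantity $\|\nabla_{t,x}(A_0,A,\phi)\|_{H^{s-1}}+\|(A,\phi)\|_{H^s}$ is bounded on any finite time interval in terms of its initial value. We have $\partial_tA_0=\Delta^{-1}\dv(J+A|\phi|^2)$ and $\partial_t\phi=\psi+iA_0\phi$. So by (\ref{prod}) this quantity and the norm in (\ref{natC}) control each other. By approximation the solution of Prop.~\ref{PropC} obeys the same bound, and thus extends to all times. We apply the construction of part 2 on successive intervals. Negative times follow by time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Fix $s_1$ with $\max(s,\frac{13}{20})<s_1<\frac23$ and put $l=4s_1-2<s_1$. Let $\nu$ be large and $\mu=\nu^2$. Choose $0\le\eta\in C_0^\infty(\R^3)$ with $\eta=1$ on $|\xi|\le4$. For a small $\delta>0$ define
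$$\F f(\xi)=\delta\mu^{-s_1}\nu^{-\frac32}\,\eta\Big(\frac{\xi-\mu e_1}\nu\Big)\,.$$
We take the data
$$\phi_0=f\,,\quad\phi_1=i|\nabla|f\,,\quad a=0\,,\quad a'=-\nabla\Delta^{-1}\im(\phi_0\overline{\phi_1})\,.$$
They are smooth, so by \cite{P1} there is a smooth global solution $(A',\phi')$ of (\ref{T}).

Its Coulomb transform has data $\phi_+(0)=f$, $\phi_-(0)=0$, $A(0)=\partial_tA(0)=0$, of size $O(\delta)$ for the exponent $s_1$. By Prop.~\ref{PropC} and its proof it is $O(\delta)$ in $\mathcal X^{s_1}$ on a fixed small interval $[0,T_0]$. Let $u=e^{it|\nabla|}f$. The linear term in $\cN_\pm$ vanishes on $u$, and the other terms are at least quadratic. Hence $(\phi_+-u,\phi_-)$ is $O(\delta^2)$ in $X_+^{s_1,\bb}\times X_-^{s_1,\bb}$ on $[0,T_0]$. Lemmas \ref{Gauge} and \ref{cf} now give
\begin{equation}\label{approx}
(1-P)A'(T_0)=-\nabla\Delta^{-1}\int_0^{T_0}\rho(u,u)\,dt+O_{H^l}(\delta^3)\,.
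\end{equation}
Here
$$\F\rho(u,u)(t,\xi)=-\frac12\int(|\xi'+\xi|+|\xi'|)\,e^{it(|\xi'+\xi|-|\xi'|)}\,\F f(\xi'+\xi)\,\F f(\xi')\,d\xi'\,.$$
On the support of $\F f$ we have $|\xi'|=\xi'\cdot e_1+O(1)$. Let $\xi$ lie in the set where $|\xi\cdot e_1|\le1$ and $\nu\le|\xi|<2\nu$, which has measure $\sim\nu^2$. Then the phase is $O(t)$. So for $T_0$ small, independently of $\nu$, the time integral of $\F\rho(u,u)$ has modulus $\gtrsim\delta^2\mu^{1-2s_1}=\delta^2\nu^{-l}$ on this set. Thus $S_\nu$ applied to the main term in (\ref{approx}) has $L^2$-norm $\gtrsim\delta^2\nu^{-l}$. We fix $\delta$ so small that this dominates the error, and obtain
$$\|A'(T_0)\|_{\dot H^s}\gtrsim\nu^{s-l}=\mu^{1-2s_1+\frac s2}\,.$$
On the other hand $\|\phi_0\|_{\dot H^s}+\|\phi_1\|_{\dot H^{s-1}}\lesssim\mu^{s-s_1}$. The function $\F\rho(0)$ is $O(\mu^{1-2s_1})$ and supported in $|\xi|\lesssim\nu$. Since $s>\frac12$, this gives $\|a'\|_{\dot H^{s-1}}\lesssim\mu^{1-2s_1}\nu^{s-\frac12}\le\mu^{s-s_1}$.

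Finally we pass to the solution $L(A',\phi')(Lt,Lx)$, which multiplies these homogeneous norms by $L^{s-\frac12}$. As $s,s_1<\frac23$, we can choose $0<\gamma<\min(s_1-s,\,1-s_1-\frac s2)$. Define $L$ by $L^{s-\frac12}=\mu^{s_1-s-\gamma}$, so that $L\to\infty$ as $\nu\to\infty$. The rescaled data are $O(\mu^{-\gamma})$ in the norm of (\ref{data}), because $\phi_0$ has only large frequencies and $\dot H^{s-1}\subset H^{s-1}$. At time $T_0/L\to0$ the rescaled potential has $H^s$-norm $\gtrsim\mu^{1-s_1-\frac s2-\gamma}\to\infty$.
\end{proof}

\end{document}
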